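\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\newsec}{\setcounter{equation}{0}\section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\k{{\bf k}}
\def\q{{\bf q}}
\def\p{{\bf p}}
\def\h{{\bf h}}
\def\x{{\bf x}}
\def\e{{\bf e}}
\def\L{{\cal L}}
\def\S{{\cal S}}
\def\G{{\cal G}}
\def\N{{\cal N}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\gph{g_{\rm ph}}
\def\Re{\,{\rm Re}\,}
\def\Im{\,{\rm Im}\,}
\def\Tr{{\rm Tr}\,}

\begin{document}
\title{\large\bf Stable condensation of quasiparticles and exact layered order beyond the superfluid critical velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We study a Bose gas in a constant external velocity field without truncating the interaction of the quasiparticles. When the Landau velocity $v_L$ is attained at a nonzero wave number, an explicit number $\Gamma$, built from the Bogoliubov spectrum, decides what happens at $v_L$. Let $\Gamma>0$ and let the velocity be slightly above $v_L$. Among all vortex-free states with no circulation and a small enough density contrast, the Hartree energy is then minimized by an exactly periodic layered state, unique up to symmetries. This holds in every dimension and in a velocity interval independent of the volume. In at most three dimensions, the energy and the correlations of the corresponding metastable quantum gas converge to those of this state as the volume and the density tend to infinity, in any order. If $\Gamma<0$, the condensate cannot set in continuously. This happens whenever the Bogoliubov structure factor at the critical wave number is at most $\sqrt3$, in particular for potentials with a positive Fourier transform. Soft spheres provide an example with $\Gamma>0$.

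\vspace{2mm}\noindent PACS: 03.75.Nt, 05.30.Jp, 67.10.Ba, 67.25.dj
\end{abstract}
\maketitle

\newsec{Introduction}

A superfluid moving faster than the Landau velocity can lower its energy by creating quasiparticles (QPs). The criterion does not tell what state is reached afterwards. Pitaevskii \cite{Pi}, following work with Iordanskii \cite{IP}, proposed that rotons condense and that the density becomes layered. The transition is continuous in his theory if a phenomenological roton coupling constant is positive. Layers were later obtained numerically for helium \cite{ADPT} and for soft-core bosons \cite{KK}, and the phenomenology was developed further in Refs.~\cite{Me,KV}.

Two microscopic treatments are closest to ours. Baym and Pethick \cite{BP} used a trial function made of three plane waves, for a potential with a positive Fourier transform. They found a locally stable condensate in a range of parameters, and remarked that sound waves should induce an additional attraction. S\"ut\H o and Sz\'epfalusy \cite{SSz} kept the part of the Hamiltonian that is diagonal in the QP occupation numbers. Under an auxiliary condition on the couplings they proved that the ground state of this model is a condensate in a single mode $\k$, and deduced density waves at $\k$ and $2\k$. Both treatments omit processes in which two critical QPs merge, or exchange a phonon, and these are of the same order as the terms retained. The rigorous derivations of the Bogoliubov spectrum \cite{Se,DN} do not reach a macroscopic number of QPs. We know of no proof that the layered state is stable once all modes are allowed. Exact periodicity has been proved for other nonlocal energies, see e.g.\ \cite{GLL,Re}; for the Hartree energy at rest it is posed as a problem in Ref.~\cite{LN}.

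Our aim is to decide when the QP condensate exists for the untruncated interaction. By Galilean invariance, the absolute ground state in a velocity field is a fluid that simply follows the field \cite{CDZ,Su}. The question thus concerns a restricted set of states, as usual for metastability \cite{PL}. In Sec.~II we construct a layered state and prove that, if a coefficient $\Gamma$ is positive, it is the exact minimizer of the Hartree energy in such a set, uniformly in the volume. In Sec.~III we compute the condensate densities and show that the sign condition is sharp. It fails for the interactions considered in Refs.~\cite{BP,SSz}, and holds for soft spheres in a range of couplings. Section IV carries the result over to the many-body Hamiltonian in the thermodynamic limit at high density. Section V is a summary.

\newsec{Quasiparticle condensation}

We set $\hbar$ and the particle mass equal to 1. Bosons of density $n$ fill a $d$-dimensional periodic box of sides $L_1,\dots,L_d$ and volume $V$. The pair potential is $w(\x)/n$, with $w$ bounded, radial and of finite range. Its Fourier transform is $W(q)$, and $W$ also denotes convolution with $w$. Sections II and III use only that $W$ and its derivatives are bounded, so there a contact term may be added. We write $\la\cdot\ra$ for the average over the box and $\|f\|^2=\la|f|^2\ra=\sum_\q|\hat f(\q)|^2$.

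Let the velocity be $v\e_1$, and let $\psi=\sqrt\rho\,e^{i\theta}$ with $\rho=1+\eta$ and $\la\eta\ra=0$. Apart from the constant $W(0)/2$, the Hartree energy per particle of $H-vP_1$ is
\be\label{E}
\begin{split}
E_v(u)&=\la\L\ra+\tfrac12\la\eta W\eta\ra,\qquad u=(\eta,\theta),\\
\L&=\frac{|\nabla\eta|^2}{8\rho}+\frac\rho2|\nabla\theta|^2-v\eta\,\partial_1\theta .
\end{split}
\ee
Let $\S_\delta$ be the set of pairs $u$ of real periodic functions with square-integrable gradients and $|\eta|\le\delta$. (We leave $\la\eta\ra$ free in this definition.) The periodicity of $\theta$ means that there are no vortices and no circulation.

The quadratic part of (\ref{E}) is $\frac12\sum_\q\hat u^*M_v\hat u$, where
\be
M_v(\q)=\begin{pmatrix}c(q)^2&-ivq_1\\ ivq_1&q^2\end{pmatrix},\quad c(q)^2=\frac{q^2}4+W(q),
\ee
and $qc(q)$ is the Bogoliubov energy. Completing the square,
\be\label{square}
\begin{split}
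\hat u^*M_v\hat u&=K_v(\q)|\hat\eta|^2+q^2\Big|\hat\theta+\frac{ivq_1}{q^2}\hat\eta\Big|^2,\\
K_v(\q)&=c(q)^2-v^2q_1^2/q^2,
\end{split}
\ee
with $K_v({\bf 0})=c(0)^2$. We make the following assumption.

\smallskip
(A) \emph{On $q\ge0$, $c(q)^2$ has a unique global minimum $v_L^2>0$. It is attained at $k_0>0$, with a positive second derivative.}
\smallskip

\noindent Then $K_{v_L}$ vanishes only at $\pm\k_0=\pm k_0\e_1$, and does so quadratically. Define
\begin{align}
\omega&=k_0^2/4-v_L^2=-W(k_0),\nonumber\\
g&=\omega-\frac{9\omega^2}{4[c(2k_0)^2-v_L^2]},\label{g}\\
\gph&=2v_L^2+\frac{(\omega-2v_L^2)^2}{2[c(0)^2-v_L^2]},\qquad\Gamma=g-\gph.\label{Gamma}
\end{align}
Below, $C$ and the constants implied by $O(\cdot)$ depend only on $w$ and $d$, unless we say otherwise.

We first construct the layered state by Lyapunov-Schmidt reduction. For functions of $x_1$ the Euler-Lagrange equations are
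\be\label{EL}
\begin{split}
&\rho\,(v-\theta')=J\equiv v/\la1/\rho\ra,\\
&-\frac{\eta''}{4\rho}+\frac{\eta'^2}{8\rho^2}+\frac{J^2}{2\rho^2}+W\eta=\mu+\frac{v^2}2,
\end{split}
\ee
where $\mu$ is the multiplier of $\la\eta\ra=0$. We look for a solution
\be\label{U}
U(\zeta)=2\Re\sum_{m\ge1}\beta_m\zeta^m,\quad\beta_m=(\gamma_m,\tau_m),\quad\gamma_1=1,
\ee
with $\zeta=\sqrt t\,e^{ikx_1}$ and $(k,v)$ near $(k_0,v_L)$. Put $\k=k\e_1$, and let $\zeta_m$ stand for $\zeta^m$ if $m\ge0$ and for $\bar\zeta^{|m|}$ if $m<0$. Multiply series $\phi=\sum\phi_m\zeta_m$ by the rule $\zeta\bar\zeta=t$. For $|t|<r^2$ they form a Banach algebra in each of the norms $|\phi|_j=\sum(1+|m|)^j|\phi_m|r^{|m|}$, and the product is analytic in $t$.

For $m\ge2$, the $m$th harmonic of the second equation (\ref{EL}) equates $K_v(m\k)\gamma_m$ to the $m$th harmonic of a nonlinear expression. This expression is analytic in $\eta$, with $|\cdot|_0$ norm $O(|\eta|_2^2)$. By (A), $K_v(m\k)\ge m^2/C$ for $m\ge2$. For a small fixed $r$, the contraction principle therefore yields real $\gamma_m$ with $\sum_{m\ge2}m^2|\gamma_m|r^m\le Cr^2$. The solution is analytic in $t$ and Lipschitz in $k$ and $v$. The first equation (\ref{EL}) then gives the $\tau_m$, and
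\be\label{beta}
\sum_{m\ge1}m^2|\beta_m|r^m\le Cr,\qquad\tau_1=-iv/k+O(t).
\ee

With this $\theta$, the last two terms of $\L$ average to $\frac{v^2}2(\la1/\rho\ra^{-1}-1)$. Expansion gives the energy of the profile,
\be\label{f}
\begin{split}
f(t,k,v)={}&K_v(\k)\,t+\Big[K_v(2\k)\gamma_2^2\\
&+\Big(\frac{k^2}4-v^2\Big)(1-3\gamma_2)\Big]t^2+O(t^3).
\end{split}
\ee
At $(t,k,v)=(0,k_0,v_L)$, stationarity in $\gamma_2$ gives
\be\label{gamma2}
\gamma_2=\frac{3\omega}{2[c(2k_0)^2-v_L^2]},
\ee
and the bracket equals $g$. Thus $f=K_v(\k)t+\tilde g\,t^2$, where $\tilde g$ is analytic in $t$, Lipschitz in $(k,v)$, and equal to $g$ at the threshold.

Suppose that $g>0$ and that $\eps=v^2-v_L^2>0$ is small. Minimize $f$ over $t\ge0$ and $k$ in a small fixed neighborhood of $(0,k_0)$. The minimum $f_*$ is negative, so it is attained at an interior point $(\alpha^2,k)$. Comparison with $(\alpha^2,k_0)$ gives $k-k_0=O(\alpha^2)$, and $\partial_tf=0$ gives
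\be\label{alpha}
\alpha^2=\frac\eps{2g}+O(\eps^2),\qquad f_*=-\frac{\eps^2}{4g}+O(\eps^3).
\ee
The condition $\partial_tf=0$ is the missing first harmonic of (\ref{EL}). Hence $u_*=U(\alpha e^{ikx_1})$ is an exact solution, with $\mu=O(\eps)$. From now on $k$, $\mu$ and the $\beta_m$ keep these values.

To show that $u_*$ is the minimizer we attach an envelope to an arbitrary $u$, as in the theory of amplitude equations \cite{CH}. Let $B$ be the ball of radius $k_0/8$ around $\k$, and write $\p=\q-\k$. Let $\chi$ be a fixed smooth function of $\p$ which equals 1 at $\p={\bf0}$ and is supported in $B$. Define
\be\label{z}
\begin{gathered}
\hat z=\chi\hat\eta,\qquad y=(y_\eta,y_\theta)=u-U(z),\\
D=\nabla-i\k,\qquad s=|z|^2-\alpha^2,\\
R^2=\|Dz\|^2+\|s\|^2+\|y_\eta\|^2+\|\nabla y_\eta\|^2+\|\nabla y_\theta\|^2.
\end{gathered}
\ee
The filter is a convolution with an integrable kernel, so $|z|,|Dz|,|y_\eta|\le C\delta$ for $u\in\S_\delta$, in every box.

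\smallskip
{\bf Theorem 1.} \emph{Assume (A) and $\Gamma>0$. There are $\delta,\eps_0,C>0$, depending only on $w$ and $d$, such that for $0<\eps<\eps_0$, for every box and for every $u\in\S_\delta$,}
\be\label{main}
E_v(u)-\mu\la\eta\ra\ge f_*+R^2/C .
\ee
\emph{If $kL_1\in2\pi\mathbb Z$, then $u_*$ is the only minimizer of $E_v$ in $\S_\delta$ with $\la\eta\ra=0$, up to translations and a constant phase. In any box the infimum is $f_*+O(L_1^{-2})$.}
\smallskip

Note that $\delta$ stays fixed as $\eps\to0$. The competing states may be three-dimensional, aperiodic, and of much larger amplitude than $u_*$, and their layers may contain dislocations.

The proof has four steps. We take $\delta$ small and then $\eps_0$ so small that $\alpha\le\delta$ and $u_*\in\S_\delta$. The first three steps apply to any $z$ with spectrum in $B$ and any $y$, provided that $|z|,|Dz|,|y_\eta|\le C\delta$. They do not use the sign of $\Gamma$.

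\emph{(i) Oscillating terms.} Give weight $1$ to $z$ and $Dz$, and weight $-1$ to their conjugates. A monomial $\phi$ in $z,\bar z$ of degree $N$ and weight $m$ satisfies
\be\label{mono}
\|(\nabla-im\k)\phi\|\le N(C\delta)^{N-1}\|Dz\|.
\ee
Now let $\Phi$ be a monomial of degree $N$ and nonzero weight, with at most one factor $D_jz$ or $\overline{D_jz}$. If $N\le2$, its spectrum avoids the origin and $\la\Phi\ra=0$. If $N\ge3$, then
\be\label{osc}
|\la\Phi\ra|\le CN^2(C\delta)^{N-2}\|Dz\|^2.
\ee
Indeed, if $\Phi=\phi D_jz$, only the Fourier components of $\phi$ in $-B$ contribute. The weight $m$ of $\phi$ is not $-1$, so $-B$ is at a distance at least $k_0/2$ from $m\k$, and (\ref{mono}) gives the bound. If $\Phi$ has no derivative and has weight $m$, the identity $imk\la\Phi\ra=-\la(\partial_1-imk)\Phi\ra$ reduces it to the previous case. By (\ref{beta}), all the series below have coefficients bounded by $C^N$. Their terms of nonzero weight can therefore be dropped under the average, with a total error $O(\delta R^2)$.

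\emph{(ii) The energy of $U(z)$.} Regard $\L$ as a function of $X=(\eta,\nabla\eta,\nabla\theta)$. For $U(z)$ write $X=X_0+X_1$, where $X_0$ is obtained by replacing $\nabla z$ with $i\k z$, and $X_1$ is linear in $Dz$. As $\L$ is quadratic in the gradients, it equals $\L(X_0)+\L'(X_0)X_1$ plus a term quadratic in $X_1$. In this last term we keep the first harmonic and set $\rho=1$, with an error $O(\delta|Dz|^2)$.

For the interaction, write $W(q)=W(|m|k)+(\q-m\k)\cdot{\bf G}_m(\q)$, where ${\bf G}_m$ is the mean of $\nabla W$ on the segment from $m\k$ to $\q$. It is bounded and Lipschitz, uniformly in $m$. With $z_m$ defined like $\zeta_m$,
\be
\begin{split}
\la\bar z_lWz_m\ra={}&W(|m|k)\la\bar z_lz_m\ra\\
&+{\bf G}_m(l\k)\cdot\la\bar z_l(-i\nabla-m\k)z_m\ra\\
&+O\big(\|(\nabla-il\k)z_l\|\,\|(\nabla-im\k)z_m\|\big).
\end{split}
\ee
By (\ref{mono}) the errors add up to $O(\delta R^2)$, except for $|l|=|m|=1$. For $l=-m=\pm1$ all the averages vanish. For $l=m=\pm1$ we keep the error term exactly.

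Now drop the terms of nonzero weight. Those without $Dz$ sum to $\la\tilde f(|z|^2)\ra$. Here $\tilde f(t)$ is the energy of $U(\sqrt t\,e^{ikx_1})$ with the $\beta_m$ held fixed. The terms linear in $Dz$ contain only $D_1z$, because ${\bf G}_m(l\k)$ and the gradient components of $\L'(X_0)$ are parallel to $\e_1$. A function of $|z|^2$ times $\Re\bar zD_1z$ is a total derivative. In the coefficient of $\Im\bar zD_1z$ we may set $|z|^2=\alpha^2$, with an error $O(\delta R^2)$; call the resulting constant $\lambda$. Thus
\be\label{EU}
\begin{split}
&E_v(U(z))=\la\tilde f(|z|^2)\ra+\lambda\la\Im\bar zD_1z\ra+O(\delta R^2)\\
&+\sum_\q\beta_1^*[M_v(\q)-M_v(\k)-\p\cdot\nabla M_v(\k)]\beta_1|\hat z|^2.
\end{split}
\ee
The density component $U_\eta(z)$ has mean zero, since each $z^m$ has its spectrum in $q_1>0$.

Since $u_*$ is a critical point, $\tilde f(\alpha^2)=f_*$ and $\tilde f'(\alpha^2)=0$. By (\ref{square}), the $O(t)$ correction to $\tau_1$ enters (\ref{f}) only at order $t^3$, so $\tilde f''(0)=2g+O(\eps)$. Hence $\tilde f(|z|^2)=f_*+gs^2+O(\delta^2s^2)$.

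Moreover, $\lambda=0$. The constant $\lambda$ does not depend on the box, so we may take $z=\alpha e^{ik'x_1}$ in a box commensurate with $k'$. Then (\ref{EU}) equals $f_*+\lambda\alpha^2(k'-k)+O((k'-k)^2)$. This profile is $O(k'-k)$ away from the one defining $f(\alpha^2,k',v)$, which is stationary in $\theta$ and in the higher harmonics. Its energy is therefore at least $f(\alpha^2,k',v)-O((k'-k)^2)\ge f_*-O((k'-k)^2)$. Both signs of $k'-k$ are allowed, so $\lambda=0$.

\emph{(iii) The remainder.} Let $Y=(y_\eta,\nabla y_\eta,\nabla y_\theta)$. The nonquadratic part of $\L$ is quadratic in the gradients, with coefficients $O(\eta)$. Also $|X|,|y_\eta|\le C\delta$. The terms of second and higher order in $y$ are therefore $\frac12\sum\hat y^*M_v\hat y+O(\delta R^2)$, with no pointwise bound needed on $\nabla y$. The linear terms are
\be
\la\L'(X_0+X_1)Y\ra+\la y_\eta(WU_\eta-\mu)\ra.
\ee
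Up to $O(\delta R^2)$ we may drop $Dz$ from all terms nonlinear in $z$, and replace $Wz_m$ by $W(|m|k)z_m$ for $|m|\ge2$.

Next we replace every factor $z\bar z$ by $\alpha^2$. In monomials of degree at least three this costs $O(\delta R^2)$. In degree two, $z\bar z$ occurs in $-|\nabla\eta|^2/8+|\nabla\theta|^2/2$, which is part of $\partial\L/\partial\eta$, and in $\eta\nabla\theta$, which is part of $\partial\L/\partial\nabla\theta$. Its coefficients there are $-\omega+O(\eps)$ and $(2v_L+O(\eps))\e_1$. The replacement thus leaves behind the term
\be\label{coupling}
I=\la s\,(2v_L\partial_1y_\theta-\omega y_\eta)\ra.
\ee

What remains are first-harmonic terms linear in $Dz$, and the sum over $m$ of $\la z_m(A_my_\eta+P_m\partial_1y_\eta+F_m\partial_1y_\theta)\ra$. Here $A_m$, $P_m$, $F_m$ are the coefficients of $\zeta_m$ in $\partial\L/\partial\eta+W\eta-\mu$, $\partial\L/\partial\eta'$ and $\partial\L/\partial\theta'$, evaluated on $u_*$. Equations (\ref{EL}) say that $A_m=imkP_m$ for all $m$ and $F_m=0$ for $m\ne0$. The $m$th term is thus $-P_m\la y_\eta(\partial_1-imk)z_m\ra$. It vanishes for $m=0$, and its sum over $|m|\ge2$ is $O(\delta R^2)$ by (\ref{mono}). Since $P_1=ik/4+O(\eps)$, the first harmonic contributes
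\be
\begin{split}
2\Re\sum_\q\Big\{&\overline{\hat y_\eta}\,\big[c(q)^2-c(k)^2-iv\tau_1p_1\big]\\
&+\overline{\hat y_\theta}\,\tau_1\,\p\cdot\q\Big\}\hat z+O(\eps R^2).
\end{split}
\ee
By (\ref{beta}) this is $2\Re\sum\hat y^*[M_v(\q)-M_v(\k)]\beta_1\hat z+O(\eps R^2)$.

On $B$ we now replace $M_v(\q)$ by $\tilde M(\q)=M_{v_L}(\k_0+\p)$ and $\beta_1$ by $\beta=(1,-iv_L/k_0)$. Outside $\pm B$ we replace $v$ by $v_L$. Only the Taylor remainders written above are affected, so the error is $O(\eps R^2)$. We have $\tilde M(\k)\beta=0$, and $\beta^*\tilde M\beta\ge0$ has zero gradient at $\k$. The quadratic terms therefore combine into squares:
\be\label{expansion}
\begin{split}
&E_v(U(z)+y)-\mu\la y_\eta\ra\\
&\quad=f_*+Q_1+Q_2+g\|s\|^2+I+O(\delta R^2),\\
&Q_1=\sum_{\q\in B}(\beta\hat z+\hat y)^*\tilde M(\beta\hat z+\hat y),\\
&Q_2=\frac12\sum_{\q\notin\pm B}\hat y^*M_{v_L}\hat y.
\end{split}
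\ee

\emph{(iv) Positivity.} Now let $z$ and $y$ be given by (\ref{z}). By (\ref{square}) and (A),
\be
\begin{split}
CQ_1\ge\sum_B\Big(&p^2|\hat z+\hat y_\eta|^2\\
&+|T(\k)\hat z+\hat y_\theta-T(\q)(\hat z+\hat y_\eta)|^2\Big),
\end{split}
\ee
where $T(\q)=-iv_L(k_0+p_1)/|\k_0+\p|^2$ is smooth. Let $\eta_2=U_\eta(z)-2\Re z$. By (\ref{mono}), $\sum_B|\hat\eta_2|^2\le C\delta^2R^2$. On $B$ we have $\hat z+\hat y_\eta=\hat\eta-\hat\eta_2$ and $\hat y_\eta=(1-\chi)\hat\eta-\hat\eta_2$, with $|1-\chi|\le Cp$. So the first square controls $p|\hat z|$ and $|\hat y_\eta|$, and then the second one controls $|\hat y_\theta|$:
\be\label{Q1}
\|Dz\|^2+\sum_B|\hat y|^2\le CQ_1+C\delta^2R^2.
\ee
Outside $\pm B$ we have $K_{v_L}\ge(1+q^2)/C$. Hence $CQ_2$ bounds the remaining contribution of $y$ to $R^2$.

The term $I$ is the coupling of the envelope to long waves, of a kind known from water waves \cite{BR}. The spectrum of $s$ lies in $q\le k_0/4$, outside $\pm B$. Put $\xi=q_1^2/q^2$, with $\xi=0$ at $\q={\bf0}$. Minimizing over each $\hat y(\q)$ with the help of (\ref{square}), we get for $0<\varkappa\le1$
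\be\label{phonon}
\varkappa Q_2+I\ge-\sum_\q\frac{|\hat s|^2}\varkappa\left[2v_L^2\xi+\frac{(\omega-2v_L^2\xi)^2}{2[c(q)^2-v_L^2\xi]}\right].
\ee
The $\xi$-derivative of the bracket is
\be
\frac{v_L^2\,[2c(q)^2-\omega]^2}{2[c(q)^2-v_L^2\xi]^2}\ge0.
\ee
Longitudinal waves are thus the most dangerous, and the bracket is at most $\gph+Cq$. Since $\nabla s=2\Re\bar zDz$, we have $\sum q|\hat s|^2\le\|s\|\|\nabla s\|\le C\delta R^2$.

As $\Gamma>0$, we can fix $\varkappa<1$ with $\gph/\varkappa<g$. The right side of (\ref{expansion}) is then at least
\[
f_*+Q_1+(1-\varkappa)Q_2+(g-\gph/\varkappa)\|s\|^2-C\delta R^2.
\]
With (\ref{Q1}) and $\delta$ small, this proves (\ref{main}). If $R=0$, then $z$ is $\alpha e^{ikx_1}$ times a constant phase, $y_\eta=0$ and $y_\theta$ is constant, which gives uniqueness. In an arbitrary box, stretch $u_*$ to the nearest allowed wave number. Because $\lambda=0$, this raises the energy by $O(L_1^{-2})$. (For bounded $L_1$ the uniform state gives the same estimate.) The proof is complete.

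The bound (\ref{main}) also controls the correlations. Let $\psi_m$ and $\rho_m$ be the Fourier coefficients of the wave function and of the density of $u_*$. For $u\in\S_\delta$,
\be\label{corr}
\begin{split}
\la\bar\psi\,\psi(\cdot+\h)\ra&=\sum_m|\psi_m|^2e^{imkh_1}+O((1+h)R),\\
\la\rho\,\rho(\cdot+\h)\ra&=\sum_m|\rho_m|^2e^{imkh_1}+O((1+h)R).
\end{split}
\ee
Indeed, $y_\theta(\cdot+\h)-y_\theta$ and $z(\cdot+\h)-e^{ikh_1}z$ have norm at most $hR$. Up to the stated error, both products are therefore power series in $z,\bar z$. By step (i) we may keep only the terms of weight zero, and in these we set $|z|^2=\alpha^2$.

\newsec{Condensate densities close to the critical velocity}

Let $\Gamma>0$. From (\ref{U}) and (\ref{beta}), $\psi_{\pm1}=\alpha(\frac12\pm v_L/k_0)+O(\alpha^3)$. The physical particles thus condense at $\pm\k$ with densities
\be
n_{\pm\k}=\frac{n\eps}{2g}\left(\frac12\pm\frac{v_L}{k_0}\right)^2+O(n\eps^2),
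\ee
while the condensates at $\pm2\k$ have density $O(n\eps^2)$. As in Ref.~\cite{SSz}, the difference $\sigma=n_\k-n_{-\k}$ is the density of condensed QPs. To leading order,
\be
\sigma=\frac{2nv_L^2}{gk_0}(v-v_L).
\ee
Pitaevskii's coupling constant is therefore $gk_0^2/(2nv_L^2)$. The density and the superfluid fraction are
\be
\begin{split}
\rho&=1+2\alpha\cos kx_1+2\gamma_2\alpha^2\cos2kx_1+O(\alpha^3),\\
J/v&=1-\eps/g+O(\eps^2),
\end{split}
\ee
with $\alpha$ and $\gamma_2$ given by (\ref{alpha}) and (\ref{gamma2}). The amplitude depends on $g$ alone, whereas stability needs $g>\gph$. In particular it needs $g>2v_L^2$, that is, a current $J$ which increases with $v$. This is in line with the thermodynamic inequalities for superflow \cite{AM}.

We next show that the condition on $\Gamma$ cannot be relaxed.

\smallskip
{\bf Theorem 2.} \emph{Suppose that (A) holds with $\Gamma<0$, or else that $c(q)^2$ is minimal at $q=0$, with $v_L=c(0)>0$. For every $\delta>0$ there are a box and $e_\delta>0$ with the following property. In this box and in all its multiples, some $u\in\S_\delta$ with $\la\eta\ra=0$ has $E_v(u)\le-e_\delta$ for all $v$ close to $v_L$. If $g>0>\Gamma$ and $\eps$ is small, then $u_*$ is not even a local minimizer in long commensurate boxes.}
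\smallskip

Completing the square in $\nabla\theta$ gives $E_v\ge-C\sup\eta^2$ for $|\eta|\le1/2$. So in these cases the amplitude of a minimizer cannot tend to zero as $v\to v_L$, and the uniform state is beaten already below $v_L$.

For the proof we may take $\delta$ small. The expansion (\ref{expansion}) holds also at $v=v_L$, with $k=k_0$, $\alpha=\mu=f_*=0$ and any sign of $g$. In that case $\tilde f'(0)$ and $\lambda$ vanish because $K_{v_L}$ and its gradient vanish at $\k_0$. Choose $kL_1\in2\pi\mathbb Z$ large and $z=Z(x_1)e^{ikx_1}$, where $Z$ is a real trigonometric polynomial of fixed degree in $2\pi x_1/L_1$. Let $y_\eta$ and $\partial_1y_\theta$ be the constant multiples of $s-\la s\ra$ that are optimal in (\ref{phonon}) for $\xi=\varkappa=1$ and $q\to0$. Then $\la\eta\ra=0$ and
\be\label{trial}
E_v-f_*=\Gamma\|s\|^2+\gph\la s\ra^2+O(\delta\|s\|^2+\|Z'\|^2).
\ee

At $v=v_L$ take $Z=a\cos^N(2\pi x_1/L_1)$, so that $s=Z^2$. For $N$ large, $\gph\la s\ra^2\le|\Gamma|\|s\|^2/2$. We choose $a$ so small that $u\in\S_\delta$, and then $L_1$ so large that (\ref{trial}) is negative. The energy per particle is continuous in $v$ and is unchanged by periodic repetition, which proves the first claim.

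If $g>0>\Gamma$ and $\alpha>0$, take $Z=(\alpha^2-a^2/2)^{1/2}+a\cos(2\pi x_1/L_1)$. Then $\la s\ra=0$, $\|s\|^2\ge\alpha^2a^2$ and $\|Z'\|^2=O(a^2/L_1^2)$. Once $\alpha L_1$ is large, (\ref{trial}) is negative for all small $a$.

Finally, let the minimum of $c$ be at $q=0$. Take a fixed profile $\eta(x_1/L_1)$ with $\la\eta\ra=0$ and $\la\eta^3\ra<0$, and put $\theta'=v_L\eta$. Then $E_{v_L}=v_L^2\la\eta^3\ra/2+O(L_1^{-2})$, which is negative for large $L_1$. This ends the proof.

From (\ref{g}) and (\ref{Gamma}) we see that $\Gamma<0$ unless $\omega>2v_L^2$. In terms of the Bogoliubov structure factor $S(q)=q/2c(q)$, a continuous onset thus requires
\be\label{necessary}
v_L<\frac{k_0}{2\sqrt3},\qquad\text{i.e.}\qquad S(k_0)>\sqrt3 .
\ee
If $W(k_0)>0$, as assumed in Ref.~\cite{BP}, then even $g$ is negative, whatever the value of $W(2k_0)$. For $v>v_L$ the energy $f(t,k_0,v)$ then has no minimum at small $t$. The local minimum found there for large $W(2k_0)$ is due to the trial function, which ties the second harmonic of the density to the first one. The constant $W$ used in Ref.~\cite{SSz} falls under the case $q=0$ of Theorem 2. In both settings the continuous onset is lost when the omitted terms are restored.

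A purely repulsive potential can nevertheless have $\Gamma>0$. Consider soft spheres \cite{PR} of unit range in $d=3$:
\be
W=W_0F,\qquad F(q)=3(\sin q-q\cos q)/q^3 .
\ee
With $\varphi=-F/q^2$ we have $c^2=q^2(\frac14-W_0\varphi)$. On $(0,\pi]$, $\varphi$ is negative. Its derivative is $3q^{-6}[(5-q^2)\sin q-5q\cos q]$. The bracket is positive on $[\pi,3\pi/2]$ and negative on $[2\pi,5\pi/2]$. In between, its derivative $3q\sin q-q^2\cos q$ is negative. Since $|F|\le3\sqrt{1+q^2}/q^3$, we have $\varphi<\varphi(2\pi)=3/(2\pi)^4$ for $q\ge5\pi/2$. Hence $\varphi$ has a unique global maximum, which is nondegenerate and lies at some $q_*\in(3\pi/2,2\pi)$.

It follows that (A) holds for $W_0$ slightly below $1/[4\varphi(q_*)]$. As $W_0$ approaches this value, $v_L\to0$, $k_0\to q_*$ and
\be
\frac\Gamma\omega\to1-\frac9{4[4+F(2q_*)/|F(q_*)|]}-\frac{|F(q_*)|}2 .
\ee
The upper bound on $|F|$, together with $|F(q_*)|\ge3q_*^2/(2\pi)^4$ and $q_*>3\pi/2$, gives $|F(2q_*)|<|F(q_*)|<1/7$. The limit thus exceeds $1-\frac34-\frac1{14}>0$. Theorem 1 therefore applies in an interval of couplings below the roton instability.

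\newsec{The quantum gas at high density}

Let $d\le3$ and let the box be a cube of side $L$. With $T_v=-\nabla^2/2+iv\partial_1$ and the value of $\mu$ found above, the full grand-canonical Hamiltonian is
\be
\begin{split}
H_v={}&\int a^*[T_v-W(0)-\mu]a+nV\big[\tfrac12W(0)+\mu\big]\\
&+\frac1{2n}\iint w(\x-\x')a^*(\x)a^*(\x')a(\x')a(\x).
\end{split}
\ee
In the coherent state with $a=\sqrt n\,\psi$, the mean of $H_v/nV$ is
\be
\G(\psi)=\la\bar\psi T_v\psi\ra+\tfrac12\la\eta W\eta\ra-\mu\la\eta\ra,\quad\eta=|\psi|^2-1.
\ee
On $\S_\delta$ this is the left side of (\ref{main}).

We describe a superfluid at rest by limiting the local number of excitations. Let $b(\x)=a(\x)-\sqrt n$ and $\N_\Omega=\int_\Omega b^*b$. A density matrix $\varrho$ is called \emph{admissible} if, for every unit cube $\Omega$ and every $j\ge1$,
\be\label{adm}
\Tr\varrho\,\N_\Omega(\N_\Omega-1)\cdots(\N_\Omega-j+1)\le(\delta_1^2n)^j .
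\ee
This is a convex condition. It allows every state with $\N_\Omega\le\delta_1^2n$ in all cubes, however correlated. It also allows every coherent state with $\int_\Omega|\psi-1|^2\le\delta_1^2$ in all cubes.

\smallskip
{\bf Theorem 3.} \emph{Assume (A) and $\Gamma>0$. Fix $\delta_1>0$ small and then $\eps>0$ small. Let $n$ and $L$ tend to infinity, with no relation between them. Then the infimum of $\Tr\varrho H_v/nV$ over admissible states tends to $f_*$. For any sequence of admissible states with this limiting energy, averaged over translations,}
\be\label{qcorr}
\begin{split}
&n^{-1}\Tr\varrho\,a^*({\bf0})a(\h)\to\sum_m|\psi_m|^2e^{imkh_1},\\
&n^{-2}\Tr\varrho\,a^*({\bf0})a^*(\h)a(\h)a({\bf0})\to\sum_m|\rho_m|^2e^{imkh_1}.
\end{split}
\ee
\emph{The first limit holds for each $\h$. The second holds after integration against any bounded function of compact support.}
\smallskip

In particular, the thermodynamic limit may be taken first. By L\'evy's continuity theorem, the momentum distribution converges weakly to $\sum_m|\psi_m|^2\delta_{m\k}$. Its peaks carry the weights computed in Sec.~III.

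The upper bound on the energy is given by the coherent state of $u_*$, stretched to fit the box. It is admissible because $|\psi-1|\le C\alpha$.

For the lower bound we first extend Theorem 1 to functions that are close to 1 only in local mean square. Let $\psi=1+\phi\in H^1$ satisfy $\int_\Omega|\phi|^2\le C\delta_1^2$ for all unit cubes. We claim that there is a $\tilde\psi$, coming from an element of $\S_\delta$, with
\be\label{smooth}
\G(\tilde\psi)+\|\psi-\tilde\psi\|^2\le\G(\psi).
\ee
On the convex set where $\int_\Omega|\phi|^2\le1$ for all $\Omega$, the function $W\eta$ is bounded. On this set the second derivative of the last two terms of $\G$, in a direction $\phi_1$, is at most $2C_1\|\phi_1\|^2$. This follows from the Schwarz inequality in each cube, as $w$ is bounded and of finite range. Let $\kappa=C_1+1+v^2/2$. Linearize these two terms at $\phi$, add $\kappa\|\tilde\phi-\phi\|^2$, and minimize over $\tilde\phi$ (a proximal step). The minimizer is
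\be
\tilde\phi=(T_v+\kappa)^{-1}[\kappa\phi-(W\eta-\mu)\psi].
\ee
The resolvent kernel is a Yukawa kernel times a phase. It decays exponentially and, for $d\le3$, is locally square integrable. Hence $|\tilde\phi|\le C(\delta_1+|\mu|)$ everywhere. For small $\delta_1$ and $\eps$, $\tilde\psi=1+\tilde\phi$ has a periodic phase and a density contrast below $\delta$. The minimized functional equals $\G(\psi)$ at $\phi$, and is at least $\G(\tilde\psi)+\|\tilde\phi-\phi\|^2$ at $\tilde\phi$. This proves (\ref{smooth}).

We also need the following result of Ammari and Nier (Ref.~\cite{AN}, Theorem 6.2 and Corollary 6.14). Let $\varrho_n$ be density matrices on the Fock space over a separable Hilbert space, with annihilation operators $b$ and number operator $\N$. Suppose that $\Tr\varrho_n(\N/n)^j$ stays bounded as $n\to\infty$, for every $j$. Then there are a subsequence and a probability measure $\nu$ on the Hilbert space with this property: the mean of any normal ordered polynomial in $b/\sqrt n$ and $b^*/\sqrt n$ with compact kernels tends to the $\nu$-average of the same polynomial in $\phi$ and $\bar\phi$.

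Take admissible states whose energy $\Tr\varrho H_v/nV$ tends to some $e_\infty\le f_*$, and average them over translations. Write $T_v=\frac12(-i\nabla-v\e_1)^2-v^2/2$. By (\ref{adm}), all the terms of $H_v$ other than this square are $O(n)$ per unit volume. So $e_\infty$ is finite, and the kinetic energy is $O(n)$ per unit volume as well.

Restrict the states to a cube $\Lambda$ of fixed integer side $\ell$, and let $\nu$ be a limit measure on $L^2(\Lambda)$. By the kinetic bound, the mean number of excitations in Neumann modes of $\Lambda$ with eigenvalue above $E$ is $O(n\ell^d/E)$. With the Schwarz inequality and (\ref{adm}), this extends the convergence from compact to bounded kernels. In particular, the $\nu$-average of $(\int_\Omega|\phi|^2)^j$ is at most $\delta_1^{2j}$ for all $j$. Thus $\int_\Omega|\phi|^2\le\delta_1^2$ almost surely, for all unit cubes in $\Lambda$.

The form $\int|(\nabla-iv\e_1)\psi|^2$ over an open subset of $\Lambda$ is a supremum of forms of finite rank, so it can only decrease in the limit. By translation invariance, the $\nu$-averaged energy per unit volume in the interior of $\Lambda$ is at most $e_\infty$. The averaged kinetic energy per unit volume is at most $C$ in every open subset.

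Cut off $\phi$ smoothly in a layer of unit width at $\partial\Lambda$, and continue it periodically. Call the resulting wave function $\psi_\ell$. The boundary layer changes the averaged energy per unit volume by $O(1/\ell)$. By (\ref{smooth}) and (\ref{main}),
\be
\begin{split}
e_\infty+\frac C\ell&\ge\int\G(\psi_\ell)\,d\nu\\
&\ge f_*+\int\Big(\frac{R^2}C+\|\psi_\ell-\tilde\psi_\ell\|^2\Big)d\nu ,
\end{split}
\ee
where $R$ belongs to $\tilde\psi_\ell$. Since $\ell$ is arbitrary, $e_\infty=f_*$, and the last integral is $O(1/\ell)$.

The observables in (\ref{qcorr}), averaged over the interior of $\Lambda$, have bounded kernels. Their limits are thus the $\nu$-averages of the corresponding correlations of $\psi_\ell$, up to $O(1/\ell)$. Here the constants may depend on $\h$ or on the test function. Replacing $\psi_\ell$ by $\tilde\psi_\ell$ and using (\ref{corr}), we obtain the right sides of (\ref{qcorr}) up to $O(\ell^{-1/2})$. As $\ell$ and the subsequence were arbitrary, the theorem follows.

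\newsec{Summary}

We have examined the condensation of quasiparticles beyond the Landau velocity with all modes and all interaction terms retained. The outcome is decided by the coefficient $\Gamma$ of Eq.~(\ref{Gamma}), which accounts for the second harmonic and for phonon exchange. For $\Gamma>0$ a single-mode condensate grows linearly with $v-v_L$. The corresponding layered state is the exact Hartree minimizer among weakly modulated states without vortices or circulation, in a velocity interval that does not shrink with the volume. It also describes the metastable quantum gas in the thermodynamic limit as the density tends to infinity. For $\Gamma<0$, or when the Landau velocity is the speed of sound, there is no continuous onset.

Our results concern a neighborhood of $v_L$ and leave aside the borderline case $\Gamma=0$. They do not address the second critical velocity of Ref.~\cite{SSz}, the lifetime of the layered state, or off-diagonal long-range order at a fixed finite density.

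\end{document}
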